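\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\tn}[1]{\vert\!\vert\!\vert#1\vert\!\vert\!\vert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
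\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Slices determine the diametral diameter two property]{Slices determine the diametral diameter two property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every ccs $\Delta$-point is a super $\Delta$-point. This decides the only implication between the six diametral notions that was left open by Mart\'in, Perreau, and Rueda Zoca. We also prove that every interior point of the set of $\Delta$-points in the unit sphere is a super $\Delta$-point. Consequently, the diametral local diameter two property (DLD2P) is the same as the diametral diameter two property, which solves a problem of Becerra Guerrero, L\'opez-P\'erez, and Rueda Zoca. It is moreover equivalent to the restricted diametral strong diameter two property, and to the symmetry of the closed numerical ranges of compact operators. Finally, we test two basic isomorphic theorems on the Daugavet property against the DLD2P. A space with the DLD2P never embeds into a space with an unconditional FDD. On the other hand, we construct a space with the DLD2P that contains no copy of $\ell_1$.
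\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The size of the unit ball of a Banach space can be tested on slices, on relatively weakly open sets, or on convex combinations of slices, and the answer usually depends on the choice. For example, all slices may have diameter two while some relatively weakly open sets have arbitrarily small diameter \cite{BLR15}. The Daugavet property is an exception: by Shvydkoy's lemma \cite{Shv}, its geometric description is the same for the three families of sets.

The diametral properties lie between these two situations. A space $X$ has the \emph{diametral local diameter two property} (DLD2P) if each slice of $B_X$ containing a unit vector $x$ also contains points at distance almost $2$ from $x$. These are the spaces with bad projections of Ivakhno and Kadets \cite{IK}. Using relatively weakly open sets instead of slices, one gets the \emph{diametral diameter two property} (DD2P) of \cite{BLR18}. Question~4.1 of that paper asks whether the two properties coincide. By Choquet's lemma they do so when all unit vectors are preserved extreme points. In general it was not even known whether the DLD2P forces relatively weakly open sets to have diameter two; both problems are recorded as open in the recent paper \cite{GMR}.

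The pointwise theory started with the $\Delta$-points and Daugavet points of \cite{AHLP}. Mart\'in, Perreau, and Rueda Zoca \cite{MPR} added the versions for weakly open sets (super points) and for convex combinations of slices (ccs points). They decided all implications between the six resulting notions but one, from ccs $\Delta$-points to super $\Delta$-points \cite[Question~7.1]{MPR}. They also showed that a super $\Delta$-point rules out unconditional finite-dimensional decompositions (FDDs) with suppression constant below $2$. For ccs $\Delta$-points they ruled out one-unconditional bases in real spaces.

Later work showed that single diametral points say little about the ambient space. There are renormings of $\ell_2$ with a super $\Delta$-point \cite{AAL}, and even with a super Daugavet point \cite{HLPV}. Large sets of such points may not suffice either. Daugavet points can be weakly dense in the ball of a space with a one-unconditional basis \cite{ALMT}, and super $\Delta$-points can generate a ball which has arbitrarily small relatively weakly open subsets \cite{Cob}. We will see that the picture changes when the $\Delta$-points fill a norm open part of the sphere.

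The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation and gives a local substitute for Bourgain's lemma. In Section~\ref{sec:char} we show that ccs $\Delta$-points are super $\Delta$-points (Theorem~\ref{thm:ccs}), which yields the optimal constant $2$ for ccs $\Delta$-points as well. We then prove our main result (Theorem~\ref{thm:main}): the DLD2P, the DD2P, and the restricted DSD2P of \cite{MPR} are one and the same property, and this property can be read from the dual ball or from the numerical ranges of compact operators. Together, these results answer \cite[Question~4.1]{BLR18} and Questions 7.1, 7.2, 7.3(2), 7.11(2), and 7.14 of \cite{MPR}.

The remainder of the paper is isomorphic in nature. Spaces with the Daugavet property contain $\ell_1$ and do not embed into spaces with an unconditional basis \cite{KSSW}. For the DLD2P, the only restriction on unconditional bases that we know of is the lower bound $2$ for the suppression constant (see \cite{IK} and \cite[Subsection~3.1]{MPR}). Theorem~\ref{thm:unc} extends the non-embedding theorem to the DLD2P. In contrast, Section~\ref{sec:example} is devoted to the construction of a real space with the DLD2P which does not contain $\ell_1$ (Theorem~\ref{thm:example}). Section~\ref{sec:questions} lists some questions that we leave open.

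\section{Notation and preliminary results}\label{sec:prelim}

Banach spaces are non-zero, and they may be real or complex except in Section~\ref{sec:example}. We write $B_X$ and $S_X$ for the unit ball and the unit sphere of $X$, and
\[
\Pi(X):=\{(x,f)\in S_X\times S_{X^*}\colon f(x)=1\}.
\]
The \emph{numerical range} of an operator $T$ on $X$ is $W(T):=\{f(Tx)\colon (x,f)\in\Pi(X)\}$. A \emph{slice} is a non-empty set of the form $\{y\in B_X\colon \re f(y)>c\}$ with $f\in X^*$ and $c\in\R$. Weak$^*$ slices of $B_{X^*}$ are defined in the same way by elements of $X$. A \emph{ccs} (respectively, a \emph{ccw}) is a set $\sum_{i=1}^n\lambda_iA_i$, where $\lambda_i>0$, $\sum_i\lambda_i=1$, and the $A_i$ are slices (respectively, non-empty relatively weakly open subsets of $B_X$). References to \cite{MPR} follow the numbering of its first arXiv version.

\begin{definition}[\cite{AHLP,MPR}]
A point $x\in S_X$ is a \emph{$\Delta$-point} if $\sup_{y\in A}\norm{x-y}=2$ for every slice $A$ containing $x$. Letting $A$ run instead over the relatively weakly open sets, the ccs, or the ccw containing $x$, one obtains \emph{super}, \emph{ccs}, and \emph{ccw $\Delta$-points}. Dropping the condition $x\in A$, one obtains the corresponding \emph{Daugavet} notions.
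\end{definition}

The space $X$ has the DLD2P, the DD2P, or the \emph{restricted DSD2P} when all points of $S_X$ are $\Delta$-points, super $\Delta$-points, or ccs $\Delta$-points, respectively. The weak$^*$ notions in $X^*$ use weak$^*$ slices and relatively weak$^*$ open sets.

We need two known facts. The first is the Bishop--Phelps--Bollob\'as theorem \cite{Bol}: for each $\eps>0$ there is $\delta>0$ such that every $(x,f)\in B_X\times B_{X^*}$ with $\re f(x)>1-\delta$ admits $(y,g)\in\Pi(X)$ with $\norm{x-y}<\eps$ and $\norm{f-g}<\eps$. The second is \cite[Lemma~2.1]{IK}: if a slice $S$ contains $x\in S_X$, then for all small $\delta>0$ there is $f\in S_{X^*}$ with
\begin{equation}\label{eq:IK}
x\in\{y\in B_X\colon \re f(y)>1-\delta\}\subseteq S.
\end{equation}

Bourgain's lemma places a ccs inside any relatively weakly open set, but it gives no control on the points that this ccs contains. This is the obstacle pointed out in \cite{MPR}. We avoid it by choosing the convex coefficients after the points. The resulting statement is a finite and local relative of the determining families of slices of \cite{SCD}.

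\begin{lemma}\label{lem:slices}
Let $U$ be a relatively weakly open subset of $B_X$ and let $x\in U$. There are slices $S_1,\dots,S_n$, all containing $x$, such that $\co\{y_1,\dots,y_n\}$ meets $U$ whenever $y_i\in S_i$ for every $i$. The same holds in $B_{X^*}$ for the weak$^*$ topology and weak$^*$ slices.
\end{lemma}

\begin{proof}
There is a map $T=(\re f_1,\dots,\re f_d)$ into the Euclidean space $\R^d$, with $f_k\in X^*$, such that $U$ contains every $y\in B_X$ with $|T(y-x)|<2$. Let $v_1,\dots,v_n$ be a $(2\norm{T}+1)^{-1}$-net in the unit sphere of $\R^d$, and put
\[
S_i:=\{y\in B_X\colon \langle v_i,T(y-x)\rangle<1\}.
\]
Suppose that $y_i\in S_i$ and that $\co\{y_1,\dots,y_n\}$ misses $U$. By separation, there is a unit vector $v$ with $\langle v,T(y_i-x)\rangle\geq2$ for all $i$. For the $v_i$ closest to $v$ we get $\langle v_i,T(y_i-x)\rangle>1$, a contradiction. In the weak$^*$ case, take the $f_k$ in $X$.
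\end{proof}

Let us say that sets $A_1,\dots,A_n\subseteq B_X$ are \emph{jointly opposite} to $x\in S_X$ if for every $\eps>0$ there are $g\in B_{X^*}$ and $y_i\in A_i$ with
\begin{equation}\label{eq:opp}
\re g(x)>1-\eps\quad\text{and}\quad \re g(y_i)<-1+\eps\quad(1\leq i\leq n).
\end{equation}
For any fixed $\lambda_i>0$ with sum $1$, this is equivalent to $\sup\{\norm{x-y}\colon y\in\sum_i\lambda_iA_i\}=2$. Indeed, for $y=\sum_i\lambda_iy_i$ we have
\[
2-\re g(x-y)=(1-\re g(x))+\sum\nolimits_i\lambda_i(1+\re g(y_i)),
\]
and all the terms on the right are non-negative.

\begin{lemma}\label{lem:opp}
Let $x\in S_X$ and $x_1,\dots,x_m\in B_X$. Suppose that every finite family of slices, each of which contains one of the $x_i$, is jointly opposite to $x$. Then any relatively weakly open sets $U_1\ni x_1,\dots,U_m\ni x_m$ are jointly opposite to $x$.
\end{lemma}

\begin{proof}
For each $i$, let $(S_{ik})_k$ be the slices given by Lemma~\ref{lem:slices} for $x_i\in U_i$. Choose $g$ and $y_{ik}\in S_{ik}$ as in \eqref{eq:opp} for the whole family. Some convex combination $y_i$ of $(y_{ik})_k$ belongs to $U_i$, and it satisfies $\re g(y_i)<-1+\eps$.
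\end{proof}

\section{Characterizations and consequences for the ambient space}\label{sec:char}

\subsection{Every ccs $\Delta$-point is a super $\Delta$-point}

\begin{theorem}\label{thm:ccs}
A point of $S_X$ is a ccs $\Delta$-point if and only if it is a ccw $\Delta$-point. In particular, every ccs $\Delta$-point is a super $\Delta$-point.
\end{theorem}

\begin{proof}
Let $x$ be a ccs $\Delta$-point in a ccw $\sum_{i=1}^m\lambda_iU_i$, and write $x=\sum_i\lambda_ix_i$ with $x_i\in U_i$. Consider finitely many slices, each containing some $x_i$. Adding copies of the slice $B_X$ if necessary, we may list them as $S_{ik}\ni x_i$ with $1\leq i\leq m$ and $1\leq k\leq n$. The ccs $\sum_{i,k}\frac{\lambda_i}{n}S_{ik}$ contains $x$, so these slices are jointly opposite to $x$. By Lemma~\ref{lem:opp}, so are $U_1,\dots,U_m$. Thus $x$ is a ccw $\Delta$-point. The other assertions are immediate.
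\end{proof}

The relations between the six notions are therefore
\[
\begin{array}{ccccc}
\text{ccs Daugavet}&\Longrightarrow&\text{super Daugavet}&\Longrightarrow&\text{Daugavet}\\
\Downarrow&&\Downarrow&&\Downarrow\\
\text{ccs }\Delta&\Longrightarrow&\text{super }\Delta&\Longrightarrow&\Delta.
\end{array}
\]
The examples collected in \cite[Subsection~4.7]{MPR} exclude every implication that does not follow from this diagram. We also obtain the answers to Questions 7.2, 7.3(2), and 7.14 of \cite{MPR}.

\begin{corollary}\label{cor:ccs}
Let $x\in S_X$ be a ccs $\Delta$-point.
\begin{enumerate}
\item $\norm{x-Tx}+\norm{\Id-T}\geq2$ for every compact operator $T$ on $X$. In particular, $X$ has no unconditional FDD with suppression constant less than $2$.
\item $x$ is not a point of weak-to-norm continuity of $B_X$.
\item Every ccs containing $x$ has Kuratowski measure of non-compactness $2$.
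\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ccs}, some net $(y_s)$ in $B_X$ converges weakly to $x$ and satisfies $\norm{x-y_s}\to2$. This gives (2). As in \cite[Subsection~3.1]{MPR}, (1) follows from
\[
\norm{x-y_s}\leq\norm{x-Tx}+\norm{T(x-y_s)}+\norm{\Id-T}.
\]
Assertion (3) is proved for ccw $\Delta$-points in \cite[Subsection~6.2]{MPR}.
\end{proof}

The constant in (1) is optimal, since the space $c$ has ccs Daugavet points and a basis with suppression constant $2$ \cite[Subsection~3.1]{MPR}.

\subsection{The DLD2P and the DD2P coincide}

We treat the slices one at a time, as in Shvydkoy's lemma. Since we only have $\Delta$-points, the vectors already chosen are recorded in a small perturbation of a point of the next slice. The idea of applying a diametral hypothesis at an auxiliary point and then rescaling is also behind Kadets' proof that the DSD2P implies the Daugavet property \cite{Kad}.

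\begin{theorem}\label{thm:local}
Let $x=\sum_{i=1}^m\lambda_ix_i\in S_X$, where $\lambda_i>0$, $\sum_i\lambda_i=1$, and each $x_i\in S_X$ has a norm neighbourhood in $S_X$ consisting of $\Delta$-points. Then any relatively weakly open sets $U_1\ni x_1,\dots,U_m\ni x_m$ are jointly opposite to $x$. In particular, every interior point of the set of $\Delta$-points, relative to $S_X$, is a super $\Delta$-point.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:opp}, it suffices to show that slices $S_1,\dots,S_n$, each containing some $x_i$, are jointly opposite to $x$. We use induction on $n$. The case $n=0$ is the Hahn--Banach theorem.

Assume the assertion for $S_1,\dots,S_n$, and let $x_i\in S_{n+1}$. Fix $t\in(0,1)$ so small that, for every $z\in B_X$, the vector $(x_i+tz)/\norm{x_i+tz}$ is a $\Delta$-point belonging to $S_{n+1}$. Given $\delta>0$, choose $g,y_1,\dots,y_n$ satisfying \eqref{eq:opp} with $\delta$ in place of $\eps$, and put
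\[
z:=\frac{x-y_1-\dots-y_n}{n+1},\qquad u:=\frac{x_i+tz}{\norm{x_i+tz}}.
\]
We have $\re g(z)>1-\delta$ and $\re g(x_i)>1-\delta/\lambda_i$, so $\norm{x_i+tz}>1+t-2\delta/\lambda_i$. As $u$ is a $\Delta$-point in $S_{n+1}$, there are $y_{n+1}\in S_{n+1}$ and $h\in S_{X^*}$ with $\re h(u-y_{n+1})>2-\delta$. Then $\re h(y_{n+1})<-1+\delta$ and
\[
1+t\re h(z)\geq\re h(x_i+tz)>(1-\delta)\norm{x_i+tz}>1+t-4\delta/\lambda_i.
\]
The non-negative numbers $1-\re h(x)$ and $1+\re h(y_k)$, $1\leq k\leq n$, have mean $1-\re h(z)$. Hence each of them is less than $4(n+1)\delta/(\lambda_it)$. Since $t$ does not depend on $\delta$, the induction is complete.
\end{proof}

The set of $\Delta$-points is norm closed. So Theorem~\ref{thm:local} and \cite[Subsection~3.1]{MPR} give the following contribution to \cite[Question~7.4]{MPR}.

\begin{corollary}
If $X$ has no super $\Delta$-points, for instance if it has an unconditional FDD with suppression constant less than $2$, then the $\Delta$-points are nowhere dense in $S_X$.
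\end{corollary}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For a Banach space $X$, the following are equivalent.
\begin{enumerate}
\item $X$ has the DLD2P.
\item $X$ has the DD2P.
\item $X$ has the restricted DSD2P.
\item For every $(x,f)\in\Pi(X)$, every weak neighbourhood $U$ of $x$ in $B_X$, and every weak$^*$ neighbourhood $V$ of $f$ in $B_{X^*}$, there are $y\in U$ and $g\in V$ with $g(y)=-1$.
\item Every point of $S_{X^*}$ is a weak$^*$ super $\Delta$-point.
\item The closure of $W(T)$ is symmetric about $0$ for every compact operator $T$ on $X$.
\item The closure of $W(T)$ is symmetric about $0$ for every rank-one operator $T$ on $X$.
\end{enumerate}
\end{theorem}

The passage from (2) to (4) rests on the following lemma.

\begin{lemma}\label{lem:onestep}
Let $X$ have the DD2P and let $(x,f)\in\Pi(X)$. Let $U\ni x$ be relatively weakly open in $B_X$, let $S\ni f$ be a weak$^*$ slice, and let $\eps>0$. Then there are $(y,h)\in\Pi(X)$ and $g\in S$ such that $y\in U$, $\norm{h-f}<\eps$, and $\re g(y)<-1+\eps$.
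\end{lemma}

\begin{proof}
Write $S=\{g\in B_{X^*}\colon\re g(z)>c\}$ with $z\in B_X$. Take a finite set $F\subseteq X^*$, with $f\in F$, such that $U$ contains every $y\in B_X$ with $\max_{\varphi\in F}|\varphi(y-x)|<1$. For $t\in(0,1)$ put $u_t:=(x+tz)/\norm{x+tz}$. The DD2P provides $y_t\in B_X$ and $g_t\in S_{X^*}$ with
\[
\max_{\varphi\in F}|\varphi(y_t-u_t)|<t\quad\text{and}\quad\re g_t(u_t-y_t)>2-t^2.
\]
Then $1+t\re g_t(z)\geq(1-t^2)\norm{x+tz}\geq1+t\re f(z)-2t^2$, so $g_t\in S$ for small $t$. As $t\to0$, we have $\re g_t(y_t)\to-1$ and $\varphi(y_t)\to\varphi(x)$ for $\varphi\in F$. In particular $f(y_t)\to1$, so the Bishop--Phelps--Bollob\'as theorem gives $(y_t',h_t)\in\Pi(X)$ with $\norm{y_t'-y_t}+\norm{h_t-f}\to0$. For small $t$, the elements $y_t'$, $h_t$, $g_t$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:local} gives (1)$\Rightarrow$(3), and Theorem~\ref{thm:ccs} gives (3)$\Rightarrow$(2).

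(2)$\Rightarrow$(4). Choose $\rho>0$ and open neighbourhoods $U_0$ of $x$ and $V_0$ of $f$ such that the points of $B_X$ within distance $\rho$ of $U_0$ lie in $U$, and the points of $B_{X^*}$ within distance $\rho$ of $V_0$ lie in $V$. Let $S_1,\dots,S_n$ be the weak$^*$ slices given by Lemma~\ref{lem:slices} for $f\in V_0$, and let $\eps>0$. Starting from $(x_0,f_0):=(x,f)$, we apply Lemma~\ref{lem:onestep} $n$ times. This produces $(x_k,f_k)\in\Pi(X)$ and $g_k\in S_k$ with
\[
f_k\in S_1\cap\dots\cap S_n\quad\text{and}\quad x_k\in U_k:=\{y\in U_{k-1}\colon\re g_k(y)<-1+\eps\}.
\]
The first condition can be maintained because $f_k$ may be taken arbitrarily close to $f_{k-1}$ in norm. Some $g\in\co\{g_1,\dots,g_n\}$ belongs to $V_0$, and $\re g(-x_n)>1-\eps$. If $\eps$ is small in terms of $\rho$, the Bishop--Phelps--Bollob\'as theorem applied to $(-x_n,g)$ gives (4).

(4)$\Rightarrow$(5). Let $V$ be a relatively weak$^*$ open set containing $f_0\in S_{X^*}$, and let $\eps>0$. Choose $(x,f)\in\Pi(X)$ with $f\in V$ and $\norm{f-f_0}<\eps$. Applying (4) with $U=\{y\in B_X\colon\re f_0(y)>1-\eps\}$, we find $g\in V$ with $\norm{f_0-g}>2-\eps$.

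(4)$\Rightarrow$(6). Given $(x,f)\in\Pi(X)$, there is a net $(y_s,g_s)$ with $(-y_s,g_s)\in\Pi(X)$, $y_s\to x$ weakly, and $g_s\to f$ weak$^*$. As $Ty_s\to Tx$ in norm, we get $g_s(T(-y_s))\to-f(Tx)$.

The implication (6)$\Rightarrow$(7) is trivial. It remains to deduce (1) from (5) and from (7); the first of these deductions is also contained in \cite{AHNTT}. Let $x$, $S$, $\delta\in(0,1)$, and $f$ be as in \eqref{eq:IK}.

Under (5), there are $g\in B_{X^*}$ with $\re g(x)>1-\delta$ and $y\in B_X$ with $\re(f-g)(y)>2-\delta$. Then $y\in S$ and $\norm{x-y}\geq\re g(x-y)>2-2\delta$.

Under (7), consider $Tz:=f(z)x$. Since $f(x)\in W(T)$, there is $(y,g)\in\Pi(X)$ with $\re\bigl(f(y)g(x)\bigr)<-1+\delta$. Multiplying $y$ and $g$ by conjugate unimodular scalars, we may assume that $f(y)\geq0$. Then $f(y)>1-\delta$ and $\re g(x)<-1+\delta$. So $y\in S$ and $\norm{y-x}>2-\delta$.
\end{proof}

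Recall that $X$ has the \emph{Daugavet property} if $\norm{\Id+T}=1+\norm{T}$ for all rank-one operators $T$. A real space has the \emph{alternative Daugavet property} \cite{MO} if, for each rank-one $T$, this equation holds for $T$ or for $-T$. The equation is equivalent to $\sup\re W(T)=\norm{T}$ \cite{DMPW}. Hence (7) gives the following.

\begin{corollary}
A real Banach space has the Daugavet property if and only if it has both the DLD2P and the alternative Daugavet property.
\end{corollary}

\subsection{Unconditional decompositions and copies of $\ell_1^n$}

Condition (4) can be iterated, and this has isomorphic consequences. The first one extends a theorem proved in \cite{KSSW} for the Daugavet property.

\begin{theorem}\label{thm:unc}
Let $X$ have the DLD2P and let $J\colon X\to Y$ be an isomorphic embedding. There is no sequence of compact operators $T_n\colon X\to Y$ such that $\sum_nT_nx$ converges unconditionally to $Jx$ for every $x\in X$. In particular, $X$ does not embed into a space with an unconditional FDD.
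\end{theorem}

\begin{proof}
Suppose that such operators exist, and normalize so that $\norm{Jx}\geq\norm{x}$. By uniform boundedness, there is $K$ with $\norm{\sum_{n\in A}T_n}\leq K$ for all finite $A\subseteq\N$. Put $R_m:=\sum_{n\leq m}T_n$. We construct $x_n\in B_X$, $f_n\in B_{X^*}$, and integers $m_0<m_1<\cdots$ such that $f_n(x_n)=(-1)^n$ and
\begin{equation}\label{eq:unc}
|f_n(x_k)-(-1)^k|<\tfrac12,\qquad\norm{R_{m_k}x_n-Jx_k}<\tfrac14\qquad(0\leq k\leq n).
\end{equation}
Start with any $(x_0,f_0)\in\Pi(X)$ and a large $m_0$. At stage $n$, the inequalities \eqref{eq:unc} describe a weak$^*$ neighbourhood of $f_n$ and, by compactness of the $R_{m_k}$, a weak neighbourhood of $x_n$ in $B_X$. Theorem~\ref{thm:main}(4), applied to $(x_n,(-1)^nf_n)$, gives $x_{n+1}$ and $f_{n+1}$ in these neighbourhoods with $f_{n+1}(x_{n+1})=(-1)^{n+1}$. We then take $m_{n+1}$ large enough.

For $z:=\sum_{k=1}^n(x_{2k}-x_{2k-1})$ we obtain
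\[
n<\re f_{2n}(z)\leq\norm{Jz}\leq\Bigl\Vert\sum\nolimits_{k=1}^n(R_{m_{2k}}-R_{m_{2k-1}})x_{2n}\Bigr\Vert+\frac n2\leq K+\frac n2,
\]
which fails for large $n$.
\end{proof}

\begin{proposition}\label{prop:l1n}
If $X$ has the DLD2P, then for all $n\in\N$ and $\eps>0$ there are $y_1,\dots,y_n\in B_X$ with $\norm{\sum_k\theta_ky_k}>n(1-\eps)$ for every $\theta\in\{-1,1\}^n$. In particular, $X$ has trivial type.
\end{proposition}

\begin{proof}
Theorem~\ref{thm:main}(4) and the Bishop--Phelps--Bollob\'as theorem give, for each $\eta>0$, a number $\delta(\eta)>0$ with the following property. If $(z,f)\in B_X\times B_{X^*}$ and $\re f(z)>1-\delta(\eta)$, then there is $(z',f')\in B_X\times B_{X^*}$ with $f'(z')=-1$, such that $z'-z$ and $f'-f$ have modulus less than $\eta$ on prescribed finite subsets of $B_{X^*}$ and $B_X$, respectively.

We prove by induction on $n\geq0$ that for every $\eps>0$ there are $x,y_1,\dots,y_n\in B_X$ and $g_\theta\in B_{X^*}$, $\theta\in\{-1,1\}^n$, with $\re g_\theta(x)>1-\eps$ and $\theta_k\re g_\theta(y_k)>1-\eps$ for all $k$. The case $n=0$ is clear. For the inductive step, let $p=2^n$. Choose positive $\eta_p,\dots,\eta_0$, in this order, with $\sum_i\eta_i<\eps$ and $\eta_0+\dots+\eta_{i-1}<\delta(\eta_i)$ for $1\leq i\leq p$. Take a system for $n$ and $\eta_0$, list its functionals as $g_1,\dots,g_p$, and put $z_0:=x$.

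For $i=1,\dots,p$, apply the above property to $(z_{i-1},g_i)$ with $\eta_i$ and the finite sets $\{g_1,\dots,g_p,g_1',\dots,g_{i-1}'\}$ and $\{x,y_1,\dots,y_n\}$, and call the resulting pair $(z_i,g_i')$. Then $y_{n+1}:=z_p$ works, with $g_i$ for the sign $+1$ and $g_i'$ for the sign $-1$.
\end{proof}

\section{A space with the DD2P that does not contain $\ell_1$}\label{sec:example}

In this section all spaces are real. We show that Proposition~\ref{prop:l1n} has no infinite version.

\begin{theorem}\label{thm:example}
There is a separable Banach space with the DLD2P, and hence with all the properties in Theorem~\ref{thm:main}, which contains no isomorphic copy of $\ell_1$.
\end{theorem}

We first associate a space without copies of $\ell_1$ to every triangular matrix of a certain kind. We then choose the matrix, together with an equivalent norm, so as to get the DLD2P. Triangular matrices are used in a similar way in the theory of $L_1$-preduals \cite{LL}, and our auxiliary seminorms are in the spirit of Hagler's tree space \cite{Hag}. Enlarging a finite-dimensional space so that a given vector becomes nearly an average of distant vectors is a familiar device, see \cite{KW}. The difficulty is to do so without creating $\ell_1$.

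\subsection{A family of spaces without copies of $\ell_1$}

Let $\Gamma$ be the disjoint union of sets $\Gamma_n$, $n\geq1$, where $\Gamma_n$ has $n$ elements. Write $|\gamma|=n$ for $\gamma\in\Gamma_n$, and $\Lambda_n:=\Gamma_1\cup\dots\cup\Gamma_n$. Let $E:=c_{00}(\Gamma)$, with unit vectors $e_\gamma$ and coordinate functionals $e_\gamma^*$. Let $P_n$ be the coordinate projection onto $E_n:=\operatorname{span}\{e_\gamma\colon\gamma\in\Lambda_n\}$, and let $P_0:=0$. Block sequences are understood with respect to the levels $\Gamma_n$.

A \emph{matrix} will be a family of reals $a_{\gamma\beta}$, $|\beta|<|\gamma|$, with $\sum_\beta|a_{\gamma\beta}|\leq1$ for every $\gamma$. Fix a matrix. For $V\subseteq\Gamma$, define functionals on $E$ recursively by
\[
u_\gamma^V:=e_\gamma^*+\sum\nolimits_\beta a_{\gamma\beta}u_\beta^V\quad(\gamma\in V),\qquad u_\gamma^V:=0\quad(\gamma\notin V).
\]
Put $u_\gamma:=u_\gamma^\Gamma$ and $|x|_V:=\sup_\gamma|u_\gamma^V(x)|$. For $x\in E_n$ this supremum may be restricted to $\Lambda_n$. It follows that $|P_nx|_V\leq|x|_V$ on $E$. By induction, $u_\gamma-u_\gamma^V$ is an absolutely convex combination of the $u_\beta$. Hence
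\begin{equation}\label{eq:V}
|u_\gamma(x)-u_\gamma^V(x)|\leq|x|_\Gamma\quad\text{and}\quad|x|_V\leq2|x|_\Gamma.
\end{equation}

For $T\in\N$ and $Q\subseteq\Lambda_T$, define $h_{T,Q}\colon\Gamma\to[0,1]$ as the indicator of $Q$ on $\Lambda_T$, and by
\[
h_{T,Q}(\gamma):=\sum\nolimits_\beta|a_{\gamma\beta}|\,h_{T,Q}(\beta)\qquad(|\gamma|>T).
\]
Put $s_T:=h_{T,\Lambda_T}$. Let $\J$ be the countable set of all partitions of the sets $\Lambda_T$ into non-empty subsets, and write $T_j=T$ if $j$ is a partition of $\Lambda_T$. Fix numbers $\eps_j>0$, independent of the matrix, with $\sum_{j\in\J}\eps_j\leq1/10$. For $j\in\J$, $M\geq T_j$, and $Q\in j$, let
\[
V(j,M,Q):=\bigl\{\gamma\colon|\gamma|>M,\ h_{T_j,Q}(\gamma)\geq\tfrac34,\ 1-s_M(\gamma)\leq\tfrac{\eps_j}2\bigr\}.
\]
Since $\sum_{Q\in j}h_{T_j,Q}=s_{T_j}\leq1$, for given $j$ and $\gamma$ at most one $Q\in j$ satisfies $h_{T_j,Q}(\gamma)\geq3/4$. Finally, set
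\[
N_{j,M}(x):=\frac16\sum_{Q\in j}|x|_{V(j,M,Q)},\qquad N(x):=\sup_{j,M}N_{j,M}(x),\qquad\tn{x}:=\max\{|x|_\Gamma,N(x)\}.
\]
The seminorm $N_{j,M}$ vanishes on $E_M$, so only finitely many pairs $(j,M)$ matter on each $E_n$. The restrictions to $E_n$ of all these seminorms depend only on the rows of the matrix indexed by $\Lambda_n$.

\begin{proposition}\label{prop:nol1}
For every matrix, the completion of $(E,\tn{\cdot})$ contains no copy of $\ell_1$.
\end{proposition}

The main step is the next lemma, in which the matrix is viewed as a Markov chain running down the levels.

\begin{lemma}\label{lem:markov}
There is no block sequence $(y_n)$ with $\tn{y_n}\leq1$ such that, for some $c>0$, $|\sum_nc_ny_n|_\Gamma\geq c\sum_n|c_n|$ for all finitely supported $(c_n)$.
\end{lemma}

\begin{proof}
Suppose that $(y_n)$ and $c$ exist. Let $K$ be the set of linear functionals on $E$ dominated by $|\cdot|_\Gamma$. It is compact and metrizable for pointwise convergence. Put $K_T:=\{0\}\cup\{\pm u_\gamma\colon\gamma\in\Lambda_T\}$. We define a random transition from $K_{T+1}$ to $K_T$ as follows. Points of $K_T$ stay fixed. If $|\gamma|=T+1$, then $\pm u_\gamma$ moves to $\pm\sign(a_{\gamma\beta})u_\beta$ with probability $|a_{\gamma\beta}|$, and to $0$ with the remaining probability. This transition preserves the expected value at each $x\in E_T$. We regard $h_{T,Q}$ as a function on $\bigcup_RK_R$, with value $h_{T,Q}(\gamma)$ at $\pm u_\gamma$ and value $0$ at $0$.

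\emph{Step 1. A random functional.} There are independent symmetric random signs $\sigma_n$ and random variables $\xi_T\in K_T$ with the following two properties, where $\F_T$ is generated by all the $\sigma_n$ and by the $\xi_R$ with $R\geq T$:
\begin{itemize}
\item the conditional law of $\xi_T$ given $\F_{T+1}$ is the transition from $\xi_{T+1}$;
\item $\E[\sigma_n\xi_T(y_n)]=c$ whenever $y_n\in E_T$.
\end{itemize}
To see this, fix $R$. For each choice of signs, the Hahn--Banach theorem gives a functional on $E_R$, dominated by $|\cdot|_\Gamma$, with value $c\sigma_n$ at each of the finitely many $y_n\in E_R$. On $E_R$, this functional is the barycentre of a probability on $K_R$. Draw $\xi_R$ from that probability, obtain $\xi_{R-1},\dots,\xi_1$ by the transitions, and put $\xi_T=0$ for $T>R$. Both properties then hold for $T<R$. They are linear identities between probabilities of cylinder sets. So they hold for all $T$ under any weak$^*$ cluster point, as $R\to\infty$, of these laws on the compact space $\{-1,1\}^\N\times\prod_TK_T$.

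For $x\in E_T$, the sequence $(\xi_R(x))_{R\geq T}$ is a bounded reverse martingale. Hence $\xi_R$ converges almost surely in $K$ to a random functional $g$, measurable with respect to $\F_\infty:=\bigcap_T\F_T$. Moreover, $\E[\sigma_ng(y_n)]=c$ for every $n$. Since $\E[\sigma_nZ]\to0$ for every integrable $Z$, no subsequence of $(g(y_n))$ converges in $L_1$.

Let $D$ be the set of those $\varphi\in K\setminus\bigcup_TK_T$ for which $\Prob(g\in\{\varphi,-\varphi\})=0$. Its complement in $K$ is countable. So, along a subsequence, $\varphi(y_n)$ converges for every $\varphi\in K\setminus D$. As $|g(y_n)|\leq1$, we will have a contradiction once we prove that
\begin{equation}\label{eq:diffuse}
\E\bigl[|g(y_n)|\,\mathbf 1_{\{g\in D\}}\bigr]\longrightarrow0.
\end{equation}

\emph{Step 2. The choice of $j$ and $M$.} Fix $k\in\N$. The law of $g$ restricted to $D$ has no atoms, also after identifying $\varphi$ with $-\varphi$. Hence there are pairwise disjoint symmetric compact sets $D_1,\dots,D_k\subseteq D$ with
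\[
\Prob(g\in D_i)\leq1/k\quad\text{and}\quad\Prob\Bigl(g\in D\setminus\bigcup\nolimits_iD_i\Bigr)<1/k.
\]
Choose pairwise disjoint symmetric open sets $O_i\supseteq D_i$ not containing $0$. We have $\Prob(g\in D_i,\ \xi_T\notin O_i)\to0$ as $T\to\infty$. By Markov's inequality, we can fix $T$ such that the events
\[
A_i':=\bigl\{g\in D_i,\ \Prob(\xi_T\in O_i\mid\F_\infty)>3/4\bigr\}
\]
cover $\{g\in D\}$ up to probability less than $1/k$. Put $Q_i:=\{\gamma\in\Lambda_T\colon u_\gamma\in O_i\}$. Discard the indices with $Q_i=\emptyset$, for which $A_i'$ is null, and let $j$ be a partition of $\Lambda_T$ having the remaining $Q_i$ among its members. In the same way, $\Prob(g\in D,\ \xi_M=0)\to0$, so we can fix $M\geq T$ such that the events
\[
A_i:=A_i'\cap\bigl\{\Prob(\xi_M=0\mid\F_\infty)<\eps_j/2\bigr\}\in\F_\infty
\]
still cover $\{g\in D\}$ up to probability less than $1/k$.

For $R\geq M$ we have
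\[
h_{T,Q_i}(\xi_R)=\Prob(\xi_T\in O_i\mid\F_R)\quad\text{and}\quad1-s_M(\xi_R)=\Prob(\xi_M=0\mid\F_R).
\]
These converge almost surely to the corresponding probabilities given $\F_\infty$. Also, on $\{g\in D\}$ we have $\xi_R\notin K_M$ for large $R$. Put $V_i:=V(j,M,Q_i)$ and $U_i:=\{\pm u_\gamma\colon\gamma\in V_i\}$. We have shown that, almost surely on $A_i$, $\xi_R\in U_i$ for all large $R$. In other words, if $F_{i,L}$ is the event that $\xi_R\notin U_i$ for some $R>L$, then
\begin{equation}\label{eq:exit}
\Prob(A_i\cap F_{i,L})\longrightarrow0\qquad(L\to\infty).
\end{equation}

\emph{Step 3. The estimate.} Let $\tn{y}\leq1$ and $P_Ly=0$. Put $d(\pm u_\gamma):=|u_\gamma(y)-u_\gamma^{V_i}(y)|$ and $d(0):=0$. Then $d\leq1$ by \eqref{eq:V}, and $d$ vanishes on $K_L$. For $\gamma\in V_i$ we have $d(u_\gamma)\leq\sum_\beta|a_{\gamma\beta}|d(u_\beta)$. Thus $d(\xi_{R+1})\leq\E[d(\xi_R)\mid\F_{R+1}]$ on $\{\xi_{R+1}\in U_i\}$. Induction on $R\geq L$ now gives
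\[
d(\xi_R)\leq\Prob\bigl(\xi_{R'}\notin U_i\text{ for some }R'\in(L,R]\bigm|\F_R\bigr).
\]
Therefore $|\xi_R(y)|\leq|y|_{V_i}+\Prob(F_{i,L}\mid\F_R)$. We integrate over $A_i$, let $R\to\infty$, and sum over $i$. Since $\Prob(A_i)\leq1/k$ and $\sum_i|y|_{V_i}\leq6N_{j,M}(y)\leq6$, we obtain
\[
\E\bigl[|g(y)|\,\mathbf 1_{\{g\in D\}}\bigr]\leq\frac7k+\sum\nolimits_i\Prob(A_i\cap F_{i,L}).
\]
For $y=y_n$ we may let $L\to\infty$ with $n$. As $k$ was arbitrary, \eqref{eq:exit} gives \eqref{eq:diffuse}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nol1}]
The projections $P_n$ are contractive, so the levels form an FDD of the completion. If the completion contains $\ell_1$, then some normalized block sequence $(y_n)$ is equivalent to the basis of $\ell_1$. Applying Lemma~\ref{lem:markov} to its tails, we find normalized successive blocks $z_n$ of $(y_n)$ and integers $1=L_0<L_1<\cdots$ with
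\[
z_n\in E_{L_n}\quad\text{and}\quad|z_n|_\Gamma\leq2^{-n}/\#\Lambda_{L_{n-1}}.
\]
Fix $(j,M)$. If $L_n\leq M$, then $N_{j,M}(z_n)=0$. If $L_{n-1}\geq M$, then $j$ has at most $\#\Lambda_{L_{n-1}}$ members, so $N_{j,M}(z_n)\leq2^{-n}$ by \eqref{eq:V}. At most one index $n$ falls under neither case. Hence $\tn{z_1+\dots+z_n}\leq2$ for all $n$, which is impossible for normalized blocks of an $\ell_1$-basis.
\end{proof}

\subsection{The choice of the matrix and of the norm}

We want to perturb a unit vector by a new coordinate while keeping $N\leq2$. The perturbation will affect only one summand of each $N_{j,M}$. The norm is designed so that, whenever this happens, the other summands add up to at most $1$.

For $Q\in j$, let $N_{j,L}^Q$ denote $N_{j,L}$ with the summand of index $Q$ omitted. A \emph{state} of $j$ is a pair $(M,Q)$ with $M\geq T_j$ and $Q\in j$; we call $M$ its \emph{time}. A \emph{route} $I$ consists of an initial state $(M_0,Q_0)$ and of $q=q(I)\geq0$ steps $(L_l,M_l,Q_l)$, where $M_{l-1}\leq L_l<M_l$ and $Q_l\in j$. Its final state is $(M_q,Q_q)$. For $x\in E$, a probability $b$ on the finite set $j$, and a state $\omega$, put
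\[
v_I(x,b):=\sum_{l=1}^q\Bigl(N_{j,L_l}^{Q_l}(P_{M_l}x)-1\Bigr)+b(Q_q),\qquad r_\omega^j(x,b):=\sup\{v_I(x,b)\colon I\text{ starts at }\omega\}.
\]
The route without steps shows that $r^j_{(M,Q)}(x,b)\geq b(Q)\geq0$.

Call $I$ an \emph{$n$-route} if $q=0$ or $M_q\leq n$. For $x\in E_n$, the supremum may be restricted to the finitely many $n$-routes starting at $\omega$. Indeed, each step with $L_l\geq n$ contributes $-1$, so deleting all such steps does not decrease the value. After that, a last step with $M_q>n$ can be shortened to $M_q=n$. Thus, for $x\in E_n$, the function $r_\omega^j(x,b)$ is continuous, jointly convex, even in $x$, and determined by the rows indexed by $\Lambda_n$.

Along with the row of index $\gamma$, we will construct a functional $w_\gamma=w_\gamma\circ P_{|\gamma|}$ and, for each $j\in\J$, a finitely supported non-negative measure $\nu_\gamma^j$ on the states of $j$. We require:
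\begin{enumerate}
\item[(I1)] $|w_\gamma(z)-u_\gamma(z)|\leq N(P_{|\gamma|-1}z)$ for all $z\in E$;
\item[(I2)] $\nu_\gamma^j$ has total mass $s_{T_j}(\gamma)$, it is carried by states of time at most $\max\{|\gamma|,T_j\}$, and $\eps_j\,\nu_\gamma^j(\text{time}>M)\leq1-s_M(\gamma)$ for every $M\geq T_j$.
\end{enumerate}
For $\gamma\in\Gamma_1$ we put $w_\gamma:=e_\gamma^*$. Whenever $|\gamma|\leq T_j$, we let $\nu_\gamma^j$ be the unit mass at $(T_j,Q)$, where $\gamma\in Q\in j$. These choices satisfy (I1) and (I2).

Suppose that the data are defined on $\Lambda_n$. Let $\J_n:=\{j\colon T_j\leq n\}$, and let $\Theta_n$ be the compact convex set of families $b=(b_j)_{j\in\J_n}$, where $b_j$ is a probability on $j$. Define
\[
G_\gamma^n(x,b):=|w_\gamma(x)|+\sum_{j\in\J_n}\eps_j\Bigl(4\sum_{Q\in j}h_{T_j,Q}(\gamma)\bigl(1-b_j(Q)\bigr)+\int r_\omega^j(x,b_j)\,d\nu_\gamma^j(\omega)\Bigr)
\]
and
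\[
C_n:=\Bigl\{x\in E_n\colon N(x)\leq2,\ \min_{b\in\Theta_n}\max_{\gamma\in\Lambda_n}G_\gamma^n(x,b)\leq1\Bigr\}.
\]
The set $C_n$ is closed, convex, and symmetric. The sum over $j$ is non-negative, so (I1) gives $\tn{x}\leq3$ on $C_n$. If $N(x)\leq1$, then $r_\omega^j(x,b_j)\leq1$, and that sum is at most $5\sum_j\eps_j\leq1/2$. If $\tn{x}\leq1/4$, then also $|w_\gamma(x)|\leq1/2$, so $x\in C_n$. Hence $C_n$ is the unit ball of a norm $\norm{\cdot}_n$ on $E_n$ with
\begin{equation}\label{eq:equiv}
\tfrac13\tn{x}\leq\norm{x}_n\leq4\tn{x}.
\end{equation}

Put $\eta_n:=10\sum_{T_j=n+1}\eps_j$, so that $\sum_n\eta_n\leq1$. Once the data are defined on $\Lambda_{n+1}$, the following holds for $y\in E_{n+1}$ and $b\in\Theta_n$:
\begin{equation}\label{eq:pass}
N(y)\leq2\ \text{ and }\ \max_{\gamma\in\Lambda_{n+1}}G_\gamma^n(y,b)\leq1\quad\Longrightarrow\quad\norm{y}_{n+1}\leq1+\eta_n.
\end{equation}
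Indeed, extend $b$ to some $b'\in\Theta_{n+1}$. For $T_j=n+1$ we have $r_\omega^j\leq1$ on $E_{n+1}$, so $G_\gamma^{n+1}(y,b')\leq1+\eta_n/2$. As $G_\gamma^{n+1}(0,b')\leq1/2$, convexity gives $y/(1+\eta_n)\in C_{n+1}$.

\begin{lemma}\label{lem:extend}
Suppose that the data are defined on $\Lambda_n$ and satisfy \textup{(I1)} and \textup{(I2)}. Let $x\in E_n$ with $\norm{x}_n=1$. The data can be extended to $\Lambda_{n+1}$, keeping \textup{(I1)} and \textup{(I2)} and using the same row for all $\alpha\in\Gamma_{n+1}$, in such a way that:
\begin{enumerate}
\item $\norm{z}_n\leq\norm{z}_{n+1}\leq(1+\eta_n)\norm{z}_n$ for every $z\in E_n$;
\item for some $\theta\in[1/2,1]$, the vectors $y_\alpha:=x-2\theta e_\alpha$, $\alpha\in\Gamma_{n+1}$, satisfy $\norm{y_\alpha}_{n+1}\leq1+\eta_n$ and $\norm{x-y_\alpha}_{n+1}\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
All $\alpha\in\Gamma_{n+1}$ will receive the same measures $\nu_\alpha^j$ for $j\in\J_n$, and we will take $w_\alpha:=w+e_\alpha^*$ for a common functional $w=w\circ P_n$. In terms of these data, consider the affine function
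\[
\psi(b):=\sum_{j\in\J_n}\eps_j\Bigl(4\sum_{Q\in j}h_{T_j,Q}(\alpha)\bigl(1-b_j(Q)\bigr)+\int b_j(Q)\,d\nu_\alpha^j(M,Q)\Bigr)\qquad(b\in\Theta_n).
\]
It satisfies $0\leq\psi\leq1/2$ and $G_\alpha^n(z,b)\geq|w_\alpha(z)|+\psi(b)$.

\emph{Step 1. Definition of the data.} We arrange (I1), (I2), and the following two conditions:
\begin{enumerate}
\item[(A)] if $z\in E_n$, $N(z)\leq2$, and $\max_{\gamma\in\Lambda_n}G_\gamma^n(z,b)\leq1$, then $G_\alpha^n(z,b)\leq1$;
\item[(B)] $w(x)+\psi(b)\geq1$ for every $b\in\Theta_n$.
\end{enumerate}
If $N(x)=2$, take the zero row, the zero measures, and a functional $w$ with $|w|\leq\frac12N\circ P_n$ and $w(x)=1$. All four conditions are then clear.

Suppose that $N(x)<2$. Since $x$ is on the boundary of $C_n$, we have $\min_b\max_\gamma G_\gamma^n(x,b)=1$. The function $b\mapsto\max_\gamma G_\gamma^n(x,b)$ is the maximum of finitely many affine functions. Each of them is obtained by choosing $\gamma\in\Lambda_n$ and, for every $j\in\J_n$, one $n$-route from each state in the support of $\nu_\gamma^j$. By the minimax theorem, some convex combination of these affine functions is at least $1$ on $\Theta_n$. Thus there are a probability $(\lambda_\gamma)$ on $\Lambda_n$ and finitely supported measures $\pi_j$ on $n$-routes, with initial states distributed as $\sum_\gamma\lambda_\gamma\nu_\gamma^j$, such that for all $b\in\Theta_n$
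\begin{equation}\label{eq:minimax}
\sum_\gamma\lambda_\gamma|w_\gamma(x)|+\sum_{j\in\J_n}\eps_j\Bigl(4\sum_{\gamma}\sum_{Q\in j}\lambda_\gamma h_{T_j,Q}(\gamma)\bigl(1-b_j(Q)\bigr)+\int v_I(x,b_j)\,d\pi_j(I)\Bigr)\geq1.
\end{equation}
Choose signs $\tau_\gamma$ with $\tau_\gamma w_\gamma(x)=|w_\gamma(x)|$. For each $n$-route $I$ of $j$, choose a linear functional $\varphi_I$ which is dominated by the seminorm $z\mapsto\sum_lN_{j,L_l}^{Q_l}(P_{M_l}z)$ and agrees with it at $x$. Define
\[
Z:=1+\sum_{j\in\J_n}\eps_j\int q(I)\,d\pi_j,\qquad a_{\alpha\gamma}:=\frac{\tau_\gamma\lambda_\gamma}Z,\qquad w:=\sum_\gamma a_{\alpha\gamma}w_\gamma+\frac1Z\sum_{j\in\J_n}\eps_j\int\varphi_I\,d\pi_j,
\]
and let $\nu_\alpha^j$ be the distribution of the final state under $\pi_j/Z$.

Since $|\varphi_I|\leq q(I)\,N\circ P_n$, we have $|w_\alpha-u_\alpha|\leq\bigl(\frac1Z+\frac{Z-1}Z\bigr)N\circ P_n$, which is (I1). The assertions on the mass and the support in (I2) follow from the definitions. A route ending after time $M$ either starts after time $M$ or has a step. Hence, for $T_j\leq M\leq n$,
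\[
\eps_j\,\nu_\alpha^j(\text{time}>M)\leq\sum_\gamma\frac{\lambda_\gamma}Z\bigl(1-s_M(\gamma)\bigr)+\frac{Z-1}Z=1-s_M(\alpha).
\]
For $M>n$ the left-hand side vanishes. This proves (I2).

The left-hand side of \eqref{eq:minimax} equals $Z(w(x)+\psi(b))-(Z-1)$, which gives (B). If a route $I$ goes from $\omega$ to $\omega'$, then concatenation of routes shows that
\[
|\varphi_I(z)|+r_{\omega'}^j(z,b_j)\leq r_\omega^j(z,b_j)+q(I).
\]
Integrating, we get $Z\,G_\alpha^n(z,b)\leq\sum_\gamma\lambda_\gamma G_\gamma^n(z,b)+Z-1$ for $z\in E_n$, which gives (A).

\emph{Step 2. First consequences.} Clearly $C_{n+1}\cap E_n\subseteq C_n$. Together with (A) and \eqref{eq:pass}, this proves (1). Fix $b^*\in\Theta_n$ with $\max_{\gamma\in\Lambda_n}G_\gamma^n(x,b^*)\leq1$. By (A) and (B),
\[
1\leq w(x)+\psi(b^*)\leq G_\alpha^n(x,b^*)\leq1.
\]
So $b^*$ minimizes $\psi$, and $\theta:=w(x)=1-\min\psi$ belongs to $[1/2,1]$. The equality in the middle also gives, for $j\in\J_n$,
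\begin{equation}\label{eq:stop}
r_\omega^j(x,b_j^*)=b_j^*(Q)\leq1\quad\text{for every }\omega=(M,Q)\text{ in the support of }\nu_\alpha^j.
\end{equation}
Every $z\in C_{n+1}$ satisfies $|w_\alpha(z)|\leq1-\min\psi=\theta$. Since $w_\alpha(x-y_\alpha)=2\theta$, we get $\norm{x-y_\alpha}_{n+1}\geq2$. Moreover, for $j\in\J_n$ and $Q\in j$,
\begin{equation}\label{eq:b}
h_{T_j,Q}(\alpha)\geq3/4\quad\Longrightarrow\quad b_j^*(Q)=1.
\end{equation}
Indeed, in this case the coefficient of $b_j(Q)$ in $\psi$ is at most $-2\eps_j$, while that of any other $b_j(Q')$ is at least $-\eps_j$.

\emph{Step 3. The norm of $y:=y_\alpha$.} We have $w_\alpha(y)=-\theta$, so $|w_\gamma(y)|=|w_\gamma(x)|\leq1$ for all $\gamma\in\Lambda_{n+1}$. By \eqref{eq:pass}, it is therefore enough to prove that
\begin{equation}\label{eq:goal}
N_{j,L}(y)\leq2\quad\text{and}\quad r_\omega^j(y,b_j^*)\leq r_\omega^j(x,b_j^*)
\end{equation}
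for all $j\in\J_n$, all $L\geq T_j$, and all states $\omega$. (For $j\notin\J_n$ we have $N_{j,L}(y)=0$.)

As $P_ny=x$, (I1) gives $|y|_\Gamma\leq3$. So $|y|_V\leq6$ for every $V$, by \eqref{eq:V}. Also, $|y|_V=|x|_V$ whenever $\alpha\notin V$. This proves \eqref{eq:goal} if $h_{T_j,Q}(\alpha)<3/4$ for all $Q\in j$. Otherwise, let $Q$ be the unique member of $j$ with $h_{T_j,Q}(\alpha)\geq3/4$. Then $b_j^*(Q)=1$ by \eqref{eq:b}, and for every $L\geq T_j$
\begin{equation}\label{eq:one}
N_{j,L}^Q(y)=N_{j,L}^Q(x),\qquad N_{j,L}(y)\leq N_{j,L}^Q(x)+1.
\end{equation}

If $\alpha\notin V(j,L,Q)$, then $N_{j,L}(y)=N_{j,L}(x)\leq2$. If $\alpha\in V(j,L,Q)$, then $L\leq n$. By (I2), the measure $\nu_\alpha^j$ has mass at least $3/4$ and gives mass at most $1/2$ to the states of time greater than $L$. So its support contains a state of time at most $L$. The route from that state with the single step $(L,n+1,Q)$ has value $N_{j,L}^Q(x)$ at $(x,b_j^*)$. By \eqref{eq:stop} this value is at most $1$, and \eqref{eq:one} gives $N_{j,L}(y)\leq2$.

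Finally, let $I$ be an $(n+1)$-route starting at $\omega$. Its values at $(y,b_j^*)$ and $(x,b_j^*)$ agree, except possibly when it has a last step $(L,n+1,Q')$ with $Q'\neq Q$. In that case, let $I'$ be the route obtained by changing $Q'$ to $Q$ in this step. By \eqref{eq:one},
\[
N_{j,L}^{Q'}(y)+b_j^*(Q')=N_{j,L}^{Q'}(y)\leq N_{j,L}^Q(x)+1=N_{j,L}^Q(x)+b_j^*(Q).
\]
Hence $v_I(y,b_j^*)\leq v_{I'}(x,b_j^*)$. This completes the proof of \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Choose non-zero vectors $z_n\in E_n$ so that every non-zero vector of $E$ with rational coordinates appears infinitely often. Apply Lemma~\ref{lem:extend} recursively with $x_n:=z_n/\norm{z_n}_n$. The limit $\norm{z}:=\lim_n\norm{z}_n$ is a norm on $E$, and
\[
\norm{z}_n\leq\norm{z}\leq\rho_n\norm{z}_n\quad(z\in E_n),\qquad\text{where }\rho_n:=\prod\nolimits_{m\geq n}(1+\eta_m)\longrightarrow1.
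\]
Let $X$ be the completion. By \eqref{eq:equiv} and Proposition~\ref{prop:nol1}, $X$ does not contain $\ell_1$.

Let $x\in S_X$ and let $S$ be a slice containing $x$. Along a subsequence, $x_n\to x$. For $\alpha\in\Gamma_{n+1}$ we have $y_\alpha/\rho_n\in B_X$ and $\norm{x_n-y_\alpha}\geq2$. Let $\bar e_n$ be the mean of the $e_\alpha$, $\alpha\in\Gamma_{n+1}$. These $\alpha$ have the same row, so they belong to the same sets $V(j,M,Q)$. Hence $\tn{\bar e_n}=1/(n+1)$, and the mean of the $y_\alpha$ is within $8/(n+1)$ of $x_n$.

Thus, for large $n$ in the subsequence, the mean of the vectors $y_\alpha/\rho_n$ lies in $S$. Since $B_X\setminus S$ is convex, one of these vectors lies in $S$. Its distance to $x$ is at least $2-\norm{x-x_n}-(\rho_n-1)$, which tends to $2$. So $x$ is a $\Delta$-point.
\end{proof}

\section{Open questions}\label{sec:questions}

By Theorem~\ref{thm:main}, a space with the DLD2P fails the convex point of continuity property. Its unit ball may nevertheless contain ccs of arbitrarily small diameter \cite{AHNTT}.

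\begin{question}
Can a strongly regular Banach space have the DLD2P?
\end{question}

In the complex case, our proof of Theorem~\ref{thm:main}(4) produces only the value $-1$.

\begin{question}
Let $X$ be a complex space with the DLD2P. Is the closure of the numerical range of every compact operator on $X$ invariant under all rotations?
\end{question}

For extreme points, the super $\Delta$ and ccs $\Delta$ notions now coincide, by Theorem~\ref{thm:ccs} and \cite[Proposition~3.13]{MPR}. So the two parts of \cite[Question~7.6]{MPR} merge into one, which we do not answer here.

\begin{question}
Is every extreme $\Delta$-point a super $\Delta$-point?
\end{question}

\end{document}
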